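\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\polylog}{polylog}
\newcommand{\R}{\mathbb{R}}
\newcommand{\obj}{\mathcal{O}}

\begin{document}

\title{Tight and Near-Tight Bounds for Pairwise Intersections Inside a Query Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Bounds for Pairwise Intersections Inside a Query Range}
\institute{}
\maketitle

\begin{abstract}
Given $n$ axis-aligned boxes in $\R^d$, we want a data structure that reports the $k$ pairs of boxes that intersect inside an axis-aligned query box. We determine the storage this takes on a pointer machine, up to a constant factor in the plane and up to a factor $n^{o(1)}$ in every higher dimension. In the plane we obtain query time $O(\log n+k)$ with $O(n\log n/\log\log n)$ storage, which is optimal. For fixed $d\geq3$ and any $1\leq t\leq n$ we obtain query time $O(\polylog n+\sqrt{t(k+1)}+k)$ with $O((n^2/t)\polylog n)$ storage, and we prove that even query time $O(t+k)$ requires $n^{2-o(1)}/t$ storage. For fat boxes, near-linear storage and query time $O(\polylog n+k)$ are possible if and only if $d\leq3$. If the query is fat as well, they are possible if and only if $d\leq4$.
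\end{abstract}

\section{Introduction}

In classical range searching~\cite{ae} one stores a set of objects so that those meeting a query range can be listed quickly. De Berg, Gudmundsson and Mehrabi~\cite{bgm} studied a version in which the output consists of pairs. Given a set $\obj$ of $n$ objects and an axis-aligned query box~$Q$, an \emph{answer} is a pair $\{a,b\}$ of distinct objects with $a\cap b\cap Q\neq\emptyset$, and the task is to report all $k$ answers. Storing every intersecting pair may take quadratic space. The question is how much of this space is needed for a given query time.

For axis-aligned rectangles, De Berg et al.\ achieved query time $O((k+1)\log n\log^*n)$ with $O(n\log n)$ storage. Oh and Ahn~\cite{oa} reduced the query time to $O(\log n+k)$, as Rahul et al.~\cite{rdrs} had achieved for axis-aligned segments. This left the storage a factor $\log\log n$ above the lower bound. For boxes in $\R^3$, De Berg et al.\ obtained query time $O((t+k)\polylog n)$ with $O((n^2/t)\polylog n)$ storage for $t\leq\sqrt n$, and they asked whether one can do better. They also gave a near-linear structure with query time $O((k+1)\polylog n)$ for fat boxes and fat queries in~$\R^3$. To our knowledge, the best result for general $d\geq3$ is that of Oh and Ahn: query time $O((n^{1-\delta}+k)\polylog n)$ with $O(n^{1+(d-2)\delta}\log n)$ storage, for $1/d\leq\delta<1$.

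We first close the gap in the plane, with a structure that has $O(n\log n/\log\log n)$ storage and $O(\log n+k)$ query time (Theorem~\ref{thm:plane}).

We then show that the exponent of the storage need not grow with the dimension. For fixed $d$ and any $1\leq t\leq n$ we obtain
\[
O\big((n^2/t)\polylog n\big)\text{ storage and }O\big(\polylog n+\sqrt{t(k+1)}+k\big)\text{ query time}
\]
(Theorem~\ref{thm:general}). Thus query time $O(n^{1-\delta}+k)$ takes only $O(n^{1+\delta}\polylog n)$ storage in every dimension. The bound also gives a polynomial gain in $\R^3$ when $k$ is small. With $O(n\sqrt n\polylog n)$ storage the query time is $O(n^{1/4}\sqrt{k+1}+k)$, and with near-linear storage it is $O(\sqrt{n(k+1)}+k)$. The trade-off is optimal up to a factor $n^{o(1)}$ over its whole range: on a pointer machine, query time $O(t+k)$ requires $n^{2-o(1)}/t$ storage for every $d\geq3$ (Theorem~\ref{thm:lower}).

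Next we find exactly when fatness helps. Near-linear storage and query time $O(\polylog n+k)$ are possible for fat boxes in $\R^3$ with \emph{arbitrary} query boxes, and for fat boxes in $\R^4$ with fat query boxes (Theorem~\ref{thm:fat}). In both cases, one dimension higher the lower bound for general boxes applies. Finally, for arbitrary segments in the plane, another case left open in~\cite{bgm}, we prove that query time $O(n^{1-\varepsilon}+k)$ requires $\Omega(n^2)$ storage on a pointer machine (Theorem~\ref{thm:segments}).

Our upper bounds build on the witnesses and seeds of De Berg et al. The bounds for general boxes come from showing that, for $d\geq3$, the problem is equivalent up to polylogarithmic factors to reporting the intersection of two preprocessed sets. Upper bounds~\cite{cp,fkms}, lower bounds~\cite{an} and conjectures~\cite{gklp} are known for that problem. Its decision version has been linked to other range queries by Chan, Rahul and Xue~\cite{crx} and by Ben-Eliezer and Even~\cite{be}.

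\section{Axis-aligned objects}\label{sec:upper}

Input and query boxes are closed, bounded and axis-aligned, and $d$ is a constant. We write $a_i=[a_i^-,a_i^+]$ for the projection of a box $a$ onto the $i$-th axis, and we call $(a_1^-,\dots,a_d^-)$ its \emph{lower corner}. Three intervals that meet pairwise have a common point. Hence $\{a,b\}$ is an answer if and only if $a$ meets $b$ and both meet~$Q$.

All our structures work on a pointer machine; we do not optimize the preprocessing time. A query may generate each answer $O(1)$ times, since duplicates can be removed in linear time. To do so, bucket the pairs by the box of smaller index and mark the other boxes within each bucket, using scratch fields in the records of the boxes.

Except when dealing with fat boxes, we assume that on each axis all coordinates of the boxes and of $Q$ are distinct. This is achieved by symbolically enlarging the $j$-th box by $j\eta$ and $Q$ by $(n+1)\eta$ on all sides, for an infinitesimal $\eta>0$. The answers do not change.

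\subsection{The planar case}

We use three results of Chazelle~\cite{c86}. Here $\kappa$ denotes the output size.
\begin{itemize}
\item \emph{Range reporting.} Among $n$ points, those in a query rectangle can be reported in $O(\log n+\kappa)$ time with $O(n\log n/\log\log n)$ storage.
\item \emph{Point enclosure and segment intersection.} The rectangles containing a query point, and the horizontal segments meeting a vertical query segment, can be reported in $O(\log n+\kappa)$ time with $O(n)$ storage.
\item \emph{Hive graphs.} Given $n$ horizontal segments at distinct heights, the plane can be cut into $O(n)$ rectangular cells whose interiors avoid the segments. The top and bottom side of a cell each lie on a segment or at infinity, and only $O(1)$ cells lie directly above any cell. A point can be located in $O(\log n)$ time with $O(n)$ storage.
\end{itemize}
Once the cell containing a point is known, the segments above the point can thus be listed in order, in $O(1)$ time each. We call this a \emph{walk}. Rotated copies of the structure support walks in the other three directions. A walk that would run along the side of a cell is shifted infinitesimally.

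We distinguish three kinds of answers and treat them in three lemmas. The first replaces the segment tree of Oh and Ahn by a structure of linear size.

\begin{lemma}\label{lem:side}
With $O(n)$ storage we can report all pairs $\{a,b\}$ such that $a\cap b$ meets the left side of $Q$ in $O(\log n+k)$ time.
\end{lemma}
\begin{proof}
Build the hive graph of the bottom edges of the rectangles. Call a cell a \emph{witness for $b$} if its bottom side lies on the bottom edge of $b$ and its top side lies inside~$b$. Store the top sides of the witnesses for segment intersection, and store $\obj$ for point enclosure.

Let $s$ be the left side of $Q$ and let $q$ be its lower endpoint. Locate $q$ in the hive graph and proceed as follows.
\begin{enumerate}
\item Find the set $P$ of rectangles containing $q$, and report all pairs in~$P$.
\item For each $b\in P$, walk upward from $q$ until leaving $b\cap s$. For each bottom edge met, report its rectangle together with~$b$.
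\item Find the witnesses whose top side meets~$s$. For each of them, say a witness for $b$, walk upward from this cell in the same way.
\end{enumerate}
Every reported pair is an answer, and $|P|\leq k+1$. Every witness found in Step~3 yields an answer. The line through $s$ meets at most one witness for $b$, so each rectangle starts at most two walks. The time is therefore $O(\log n+k)$.

Now suppose that $a\cap b$ meets $s$ and that $b$ has the lower bottom edge. If the bottom edge of $a$ is below $q$, then $a,b\in P$. Otherwise that edge crosses $s$ at a point $p\in b$. If $b\in P$, the pair is found in Step~2. If not, the bottom edge of $b$ crosses $s$ below~$p$. The cell directly above this crossing ends at or below $p$, so it is a witness for $b$ whose top side meets~$s$. The pair is then found in Step~3. \qed
\end{proof}

A \emph{crossing} is a common point of the left edge of one rectangle and the bottom edge of another. To find crossings we follow~\cite{bgm,oa}.

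\begin{lemma}\label{lem:cross}
With $O(n\log n/\log\log n)$ storage we can report all crossings in $Q$ in $O(\log n+k)$ time.
\end{lemma}
\begin{proof}
Trim each left edge and each bottom edge to the part between its first and last crossing, and discard edges without crossings. Store the endpoints of the trimmed edges for range reporting. With each endpoint store the hive-graph cell needed to walk along its edge and list the crossings on it. Also build hive graphs on the trimmed edges.

There are at most $k$ crossings in $Q$, so $O(k)$ trimmed edges have an endpoint in~$Q$. We find these edges and walk along each of them until it ends or leaves~$Q$. This takes $O(\log n+k)$ time.

Any other trimmed edge that meets $Q$ passes completely through it. Let $V$ and $H$ be the sets of vertical and horizontal edges of this kind. The crossings not yet found correspond exactly to the pairs in $V\times H$. A walk along the bottom side of $Q$ meets all edges of $V$ and only $O(k)$ other trimmed vertical edges. So in $O(\log n+k)$ time it finds a first edge of $V$ or shows that $V=\emptyset$. We test $H$ in the same way. If both sets are nonempty, then $|V|+|H|\leq k+1$, and we finish both walks and report $V\times H$. \qed
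\end{proof}

The third lemma removes the search cost from point-enclosure queries with points that are known in advance.

\begin{lemma}\label{lem:vertex}
Let $W$ be a set of at most $n$ points in general position with respect to~$\obj$. With $O(n\log n/\log\log n)$ storage we can, given a pointer to $p\in W$, list the $\kappa$ rectangles containing $p$ in $O(1+\kappa)$ time.
\end{lemma}
\begin{proof}
Let $h=\lceil\log n/\log\log n\rceil$. A point with $\kappa\leq h$ stores its list explicitly. For the other points, time $O(h+\kappa)$ is good enough.

Build a tree of degree at most $h$ and height $O(\log n/\log h)=O(h)$ whose leaves are the points of $W$ in order of $x$-coordinate. The points in the $x$-range of a rectangle $r$ form an interval $L(r)$ of leaves. If it is nonempty, take the lowest internal node whose subtree contains $L(r)$, and assign $r$ to each child $\nu$ of this node whose subtree meets~$L(r)$. Then $L(r)$ covers a prefix or a suffix of the leaves below~$\nu$. If it covers all of them, we count it as a prefix.

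Suppose $L(r)$ covers a prefix. A point below $\nu$ then lies in $r$ if and only if its rightward ray meets the right edge of~$r$. So at $\nu$ we store a hive graph on the right edges of these rectangles. For the suffixes we store a hive graph on the left edges. Each point $p$ stores its cell in both hive graphs at each of the $O(h)$ nodes on its path. The storage is $O(nh)$. A rectangle containing $p$ is assigned to exactly one node on this path, so the walks from the stored cells list these rectangles in $O(h+\kappa)$ time. \qed
\end{proof}

\begin{theorem}\label{thm:plane}
A set of $n$ axis-aligned rectangles in the plane can be stored in $O(n\log n/\log\log n)$ space so that the $k$ pairs intersecting inside an axis-aligned query rectangle can be reported in $O(\log n+k)$ time. On a pointer machine, this much space is necessary even for query time $O(\polylog n+k)$.
\end{theorem}
\begin{proof}
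Let $\{a,b\}$ be an answer and let $p$ be the lower corner of $a\cap b\cap Q$. Each coordinate of $p$ comes from $a$, from $b$ or from~$Q$. If one comes from $Q$, then $p$ lies on the left or bottom side of $Q$, and Lemma~\ref{lem:side} or its mirror image finds the pair. If one comes from $a$ and the other from $b$, then $p$ is a crossing, and Lemma~\ref{lem:cross} finds the pair.

Otherwise $p$ is the lower corner of one of the two rectangles and lies in the other. Let $W$ be the set of lower corners that lie in some other rectangle, each moved infinitesimally into its own rectangle. We store $W$ for range reporting and apply Lemma~\ref{lem:vertex} to every point of $W\cap Q$. Each such point yields an answer, so this takes $O(\log n+k)$ time.

The lower bound was observed by Oh and Ahn~\cite{oa}. Taking two copies of each point turns planar range reporting into our problem, and Chazelle~\cite{c90} proved that range reporting with query time $O(\polylog n+k)$ needs $\Omega(n\log n/\log\log n)$ space. \qed
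\end{proof}

\subsection{The higher-dimensional case}

\subsubsection{The general case.}
We combine two standard decompositions. The first describes the boxes that meet~$Q$.

\begin{lemma}\label{lem:canon}
There is a family of \emph{canonical subsets} of $\obj$, with each box in $O(\log^dn)$ of them, such that the boxes meeting any query box form a disjoint union of $O(\log^dn)$ nonempty canonical subsets. These subsets can be found in $O(\log^dn)$ time with $O(n\log^dn)$ storage.
\end{lemma}
\begin{proof}
The interval $a_i$ meets $Q_i$ if and only if $a_i^-\in Q_i$ or $Q_i^-\in a_i$, and the two cases exclude each other. A one-dimensional range tree handles the first case and a segment tree handles the second. Nest these trees in $d$ levels in the usual way~\cite{bcko}. \qed
\end{proof}

The second is a biclique partition of the intersection graph; see~\cite{chan} for other uses of this tool.

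\begin{lemma}\label{lem:biclique}
There are pairs $(A_c,B_c)$ of disjoint subsets of $\obj$, with each box in $O(\log^dn)$ of these subsets, with the following properties. Every box of $A_c$ meets every box of $B_c$. For every intersecting pair there is exactly one $c$ such that one of its boxes is in $A_c$ and the other is in~$B_c$.
\end{lemma}
\begin{proof}
For each axis $i$, build a balanced binary tree whose leaves are the values~$a_i^-$. Let $P_i(a)$ be the set of nodes on the path to $a_i^-$. Let $N_i(a)$ be the set of roots of the maximal subtrees whose leaves all lie in $(a_i^-,a_i^+]$. These two sets are disjoint and have size $O(\log n)$. The set $P_i(a)\cap N_i(b)$ is a single node if $a_i^-\in(b_i^-,b_i^+]$, and it is empty otherwise. For $a\neq b$, the intervals $a_i$ and $b_i$ meet if and only if one of $P_i(a)\cap N_i(b)$ and $N_i(a)\cap P_i(b)$ is nonempty, and they cannot both be nonempty.

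An index $c=(J,\nu_1,\dots,\nu_d)$ consists of a set $J$ of axes with $1\in J$ and one node from each tree. Let $A_c$ contain the boxes $a$ with $\nu_i\in P_i(a)$ for $i\in J$ and $\nu_i\in N_i(a)$ for $i\notin J$. Define $B_c$ in the same way with $P_i$ and $N_i$ exchanged. The claims follow from the previous paragraph; the condition $1\in J$ determines which box of a pair goes into~$A_c$. \qed
\end{proof}

In the \emph{set-intersection problem} we store a family of sets. A query gives pointers to two of the sets and asks for their common elements. We require that each common element be returned with its record in both sets.

\begin{lemma}\label{lem:reduce}
For any $n$ boxes in $\R^d$ there is a family of sets of total size $O(n\log^{2d}n)$ such that a query with $k$ answers reduces to $O(\log^{2d}n)$ set-intersection queries of total output size at most~$k$. The reduction uses $O(n\log^{2d}n)$ storage and $O(\log^{2d}n+k)$ time.
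\end{lemma}
\begin{proof}
For each canonical subset $C$ define
\[
X_C=\{c: A_c\cap C\neq\emptyset\},\qquad Y_C=\{c: B_c\cap C\neq\emptyset\}.
\]
The record of $c$ in $X_C$ holds the list $A_c\cap C$, and its record in $Y_C$ holds $B_c\cap C$. By Lemmas~\ref{lem:canon} and~\ref{lem:biclique}, each box occurs in $O(\log^{2d}n)$ lists. This gives the size bounds.

Given $Q$, find its canonical subsets. For each ordered pair $(C,C')$ of them, including those with $C=C'$, compute $X_C\cap Y_{C'}$. For each $c$ in this intersection, report $(A_c\cap C)\times(B_c\cap C')$. This product is nonempty, and it consists of answers, because the two boxes of each pair meet each other and~$Q$. Conversely, each answer arises from exactly one triple $(c,C,C')$. \qed
\end{proof}

For sets of total size $N$ and output size $\kappa$, Cohen and Porat~\cite{cp} obtained query time about $\sqrt{N\kappa}$ with linear storage. Query time $O(\tau+\kappa)$ with storage about $N^2/\tau$ goes back to Ferragina et al.~\cite{fkms}. We need a pointer-machine bound that covers both, and include a short proof.

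\begin{lemma}\label{lem:sets}
For any $\tau>0$, a family of sets of total size $N$ can be stored in $O(N+N^2/\tau)$ space so that a set-intersection query with output size $\kappa$ takes $O(\log N+\sqrt{\tau(\kappa+1)}+\kappa)$ time.
\end{lemma}
\begin{proof}
Queries with an empty set are trivial. Order the elements, and keep each nonempty set in a sorted list and in a perfectly balanced search tree. Precompute the result for each pair $X,Y$ with
\[
|X\cap Y|+1\leq |X||Y|/\tau,
\]
and keep these pairs in another search tree. The right-hand sides sum to at most $N^2/\tau$, which gives the space bound. A precomputed pair is handled in $O(\log N+\kappa)$ time.

For any other pair, with sizes $x\leq y$, we have $xy<\tau(\kappa+1)$. Search for the elements of the smaller set, in sorted order, in the tree of the larger one, backing up between searches only as far as necessary. The time is linear in the size of the union of the $x$ search paths. This union has $O(x)$ nodes in the top $\lceil\log x\rceil$ levels, and each path has $O(1+\log(y/x))$ further nodes. So the time is $O(x+x\log(y/x))=O(\sqrt{xy})$. \qed
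\end{proof}

\begin{theorem}\label{thm:general}
Let $d$ be fixed and $1\leq t\leq n$. A set of $n$ axis-aligned boxes in $\R^d$ can be stored in $O((n^2/t)\log^{8d}n)$ space so that the $k$ pairs intersecting inside an axis-aligned query box can be reported in time
\[
O\big(\log^{2d+1}n+\sqrt{t(k+1)}+k\big).
\]
In particular, the query time is $O(t+k)$ when $t\geq\log^{2d+1}n$.
\end{theorem}
\begin{proof}
Put $\lambda=\log^{2d}n$, and apply Lemma~\ref{lem:sets} with $\tau=t/\lambda^2$ to the family of Lemma~\ref{lem:reduce}. Since $N=O(n\lambda)$, the space is $O(n^2\lambda^4/t)$. There are $O(\lambda)$ subqueries of total output size at most $k$, so they take $O(\lambda\log n+\lambda\sqrt{\tau(k+1)}+k)$ time. The last claim follows from $\sqrt{t(k+1)}\leq t+k+1$. \qed
\end{proof}

\subsubsection{Fat boxes.}
Fix a constant $\alpha\geq1$. A box is \emph{fat} if its longest side is at most $\alpha$ times as long as its shortest side. Let the boxes of $\obj$ be fat. We assume that either $d=3$, or $d=4$ and $Q$ is fat too. The plan is to assign each answer to a cell in which its partners can be read off from the start of a sorted list.

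We use a hereditary segment tree~\cite{cegs} on each axis. The coordinates of the boxes cut the axis into elementary intervals, namely single points and the open intervals between and beyond them. These are the leaves of a balanced binary tree, and the \emph{slab} of a node is the union of its leaves. A box $a$ is \emph{present} at a non-root node of the $i$-th tree if $a_i$ meets the slab of the node but does not contain the slab of its parent. It is \emph{long} there if, in addition, $a_i$ contains the slab of the node. A box is present at no more than four nodes per level.

A \emph{cell} $\Delta=\sigma_1\times\dots\times\sigma_d$ is a product of slabs, one from each tree. A box is present in $\Delta$ if it is present at all $d$ nodes. Each box is present in $O(\log^dn)$ cells, and we keep only the cells in which some box is present.

Let $p\in a\cap b$. There is exactly one cell containing $p$ in which $a$ and $b$ are both present and, on every axis, at least one of them is long. Indeed, these conditions say that $\sigma_i$ is the largest slab that contains $p_i$ and is contained in $a_i$ or in~$b_i$. The \emph{home} of an answer $\{a,b\}$ is this cell for the lower corner $p$ of $a\cap b\cap Q$.

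On the closure of each bounded slab, place $\lceil\alpha\rceil+1$ evenly spaced \emph{marks}, including both ends. The \emph{signature} of a box $a$ present in $\Delta$ records three things for each axis $i$: whether $a$ is long, whether $a_i^-\in\sigma_i$, and which marks of $\sigma_i$ lie in~$a_i$. Boxes with the same signature form a \emph{group}, so a cell has $O(1)$ groups. Two groups, possibly equal, are \emph{compatible} if on every axis at least one of them is long.

\begin{lemma}\label{lem:home}
Let $G,H$ be compatible groups of $\Delta$, and let $a\in G$ and $b\in H$ be distinct. Then $\{a,b\}$ is an answer with home $\Delta$ if and only if
\begin{enumerate}
\item[(i)] $Q$ meets each of $a$, $b$ and $\Delta$, and
\item[(ii)] for every $i$, the slab $\sigma_i$ contains at least one of $a_i^-$, $b_i^-$ and $Q_i^-$.
\end{enumerate}
For given $\Delta$ and $Q$, condition (ii) depends only on $G$ and $H$.
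\end{lemma}
\begin{proof}
Let $p_i=\max(a_i^-,b_i^-,Q_i^-)$. If $\Delta$ is the home, then $p\in a\cap b\cap Q\cap\Delta$, which gives (i) and~(ii). Conversely, assume (i) and (ii) and consider an axis $i$ on which, say, $a$ is long. The intervals $b_i$, $Q_i$ and $\sigma_i$ meet pairwise, so they share a point $x$, and $x\in\sigma_i\subseteq a_i$. As this holds on every axis, $\{a,b\}$ is an answer. By (ii), $p_i$ lies between some point of $\sigma_i$ and~$x$. Hence $p\in\Delta$, and $\Delta$ is the home. The last claim holds by the definition of signatures. \qed
\end{proof}

The data structure has the following parts.
\begin{itemize}
\item Each group is stored in $2d$ lists, sorted by increasing $b_i^-$ and by decreasing $b_i^+$ for each axis~$i$.
\item Each group, and $\obj$ itself, is stored in the structure of Lemma~\ref{lem:canon}. The cells are stored in a multi-level segment tree for point enclosure.
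\item We create a \emph{witness} for each cell $\Delta$, each ordered pair $(G,H)$ of compatible groups of $\Delta$, each $a\in G$ with $H\neq\{a\}$, and each list of~$H$. Let $b_0$ be the first box other than $a$ in that list. A query \emph{triggers} the witness if $\{a,b_0\}$ is an answer with home~$\Delta$. By Lemma~\ref{lem:home}, this happens exactly when the point $(Q_1^-,Q_1^+,\dots,Q_d^-,Q_d^+)$ lies in a product of $2d$ intervals determined by the witness. We store these $O(n\log^dn)$ products in a $2d$-level segment tree.
\end{itemize}
The storage is $O(n\log^{3d}n)$. A query is answered in three steps.
\begin{enumerate}
\item Find the triggered witnesses. For each of them, scan its list, skipping $a$, and report $\{a,b\}$ for each box $b$ until a box that misses $Q$ is reached.
\item Find the cells that contain a corner of~$Q$. In each of them, consider every pair of compatible groups satisfying~(ii). Test whether both groups contain a box meeting~$Q$. If so, list these boxes and report all pairs of distinct boxes with one from each group.
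\item If $d=4$, place $\lceil\alpha^2\rceil+1$ evenly spaced points on each $Q_i$, including both ends. Their product is a grid of $O(1)$ points in~$Q$. Call a box a \emph{seed} if it contains a grid point. Find the seeds, and report each seed $a$ together with every other box that meets $a\cap Q$.
\end{enumerate}

\begin{lemma}\label{lem:fat}
The procedure reports every answer.
\end{lemma}
\begin{proof}
Let $\{a,b\}$ be an answer with home~$\Delta$. If $\Delta$ contains a corner of $Q$, then Step~2 reports it. Otherwise there is an axis $i$ such that $\sigma_i$ contains neither endpoint of~$Q_i$. Since $\sigma_i$ meets $Q_i$, this means that $\sigma_i\subseteq Q_i$.

Let $D(b)$ be the set of axes $i$ such that $b$ is not long and $\sigma_i\not\subseteq Q_i$, and define $D(a)$ likewise. These sets are disjoint, and by the above
\[
|D(a)|+|D(b)|\leq d-1.
\]
Let $H$ be the group of~$b$. On an axis $i\notin D(b)$, the projection of every box of $H$ meets $Q_i$: either it contains $\sigma_i$, or it meets $\sigma_i$ and $\sigma_i\subseteq Q_i$.

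Step~1 reports $\{a,b\}$ whenever the boxes of $H$ that meet $Q$ form a prefix of one of the lists of~$H$. Indeed, the box $b_0$ of this list then meets $Q$, so the witness of $a$ is triggered by Lemma~\ref{lem:home}, and the scan reaches~$b$. If $D(b)=\emptyset$, all boxes of $H$ meet $Q$, so they form a prefix. If $D(b)=\{j\}$, a box $b'\in H$ meets $Q$ exactly when
\begin{equation}\label{eq:two}
(b')_j^+\geq Q_j^-\quad\text{and}\quad (b')_j^-\leq Q_j^+.
\end{equation}
We then get a prefix as soon as one of the two inequalities holds for all $b'\in H$. This happens in the following two cases.

\smallskip
\textsc{Case A:} $Q_j\not\subseteq\sigma_j$. Say $Q_j^-\notin\sigma_j$; the other endpoint is symmetric. Then $Q_j^-$ lies below all of~$\sigma_j$. Since every $b'_j$ meets $\sigma_j$, the first inequality in~\eqref{eq:two} always holds.

\textsc{Case B:} $b$ is long on an axis $i$ with $|\sigma_i|\geq|\sigma_j|$, where $|\cdot|$ denotes length. Then $\sigma_j$ is bounded, and fatness gives $|b_j|\geq|b_i|/\alpha\geq|\sigma_j|/\alpha$. As $b_j$ is closed and meets $\sigma_j$, it contains a mark $\mu$ of~$\sigma_j$. Hence $\mu\in b'_j$ for all $b'\in H$. If $\mu\geq Q_j^-$, the first inequality always holds. Otherwise the second one does.

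\smallskip
Let $d=3$. If $D(a)$ or $D(b)$ is empty we are done, as the roles of $a$ and $b$ are symmetric. Otherwise $D(a)=\{i\}$ and $D(b)=\{j\}$, and we may name the boxes so that $|\sigma_i|\geq|\sigma_j|$. Since $a$ is not long on axis $i$, the box $b$ is, and Case~B applies.

Let $d=4$. Name the boxes so that $|D(b)|\leq1$. We are done unless $D(b)=\{j\}$ and Case~A fails. In that event $a$ is long on axis $j$, so $Q_j\subseteq\sigma_j\subseteq a_j$. Because both $a$ and $Q$ are fat, $|a_i|\geq|Q_j|/\alpha\geq|Q_i|/\alpha^2$ for every~$i$. As $a$ meets $Q$, it contains a grid point, and Step~3 reports the pair. \qed
\end{proof}

\begin{theorem}\label{thm:fat}
Let $d\in\{3,4\}$. A set of $n$ fat axis-aligned boxes in $\R^d$ can be stored in $O(n\log^{3d}n)$ space so that the $k$ pairs intersecting inside an axis-aligned query box $Q$ can be reported in $O(\log^{2d}n+k)$ time. For $d=3$ the box $Q$ is arbitrary, and for $d=4$ it must be fat.
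\end{theorem}
\begin{proof}
By Lemma~\ref{lem:home}, Steps~1 and~2 report only answers, and only in their home cell. An answer has one home, and each of its boxes has $O(1)$ witnesses there. So it is reported $O(1)$ times. Every triggered witness yields an answer, so Step~1 takes $O(\log^{2d}n+k)$ time. Step~2 makes $O(\log^dn)$ tests, each in $O(\log^dn)$ time. It lists boxes only when both lists are nonempty, so the listing is paid for by the reported pairs.

Any two boxes containing the same grid point form an answer, so there are $O(1+\sqrt k)$ seeds. Step~3 reports only answers, each at most twice, and takes $O((1+\sqrt k)\log^dn+k)=O(\log^{2d}n+k)$ time. By Lemma~\ref{lem:fat} no answer is missed. \qed
\end{proof}

\section{Lower bounds}

We use the model of Chazelle~\cite{c90}. A data structure is a rooted directed graph of out-degree at most two, in which each node holds at most one object. Its storage is the number of nodes. A query follows pointers from the root. For each object that occurs in an answer, it must visit a node holding that object. Only visited nodes are charged; all other computation is free. In particular, we do not assume that pairs are stored explicitly.

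The next lemma is the framework of Chazelle and Rosenberg~\cite{c90,cr}, in the form given by Afshani and Nielsen~\cite{an}. Appendix~\ref{app} contains a proof.

\begin{lemma}\label{lem:frame}
Suppose that each of $M$ queries $Q$ comes with a set $R(Q)$ of at least $\rho$ objects occurring in its answers, and that it visits at most $\gamma|R(Q)|$ nodes. Suppose also that, for some integer $1\leq\beta\leq\rho$, any $\beta$ objects lie together in at most $\ell$ of the sets~$R(Q)$. Then the storage is at least $M\rho/(\ell\,2^{O(\gamma\beta)})$.
\end{lemma}

\subsection{Boxes}

We consider the three settings just beyond the reach of Theorems~\ref{thm:plane} and~\ref{thm:fat}:
\begin{enumerate}
\item[(a)] $d\geq3$, the objects are boxes and the queries are cubes;
\item[(b)] $d\geq4$, the objects are cubes and the queries are boxes;
\item[(c)] $d\geq5$, the objects are unit cubes and the queries are cubes.
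\end{enumerate}
Each of them contains the set-intersection problem. This is the converse of Lemma~\ref{lem:reduce}.

\begin{lemma}\label{lem:embed}
Let $X_1,\dots,X_m$ and $Y_1,\dots,Y_m$ be subsets of $\{1,\dots,u\}$. In each of the settings (a)--(c) there are objects $a(i,e)$ for $e\in X_i$, objects $b(j,e)$ for $e\in Y_j$, and queries $Q_{ij}$, such that the answers to $Q_{ij}$ are exactly the pairs $\{a(i,e),b(j,e)\}$ with $e\in X_i\cap Y_j$.
\end{lemma}
\begin{proof}
Put $w=2m+1$, $I_i=[2i,2i+1]$ and $\theta_i=i/(2m)$. Write $K(p;s)$ for the cube with lower corner $p$ and side length~$s$.

For (a), take disjoint closed intervals $Z_1,\dots,Z_u\subseteq[0,1]$ and let
\begin{gather*}
a(i,e)=I_i\times[0,w]\times Z_e,\qquad b(j,e)=[0,w]\times I_j\times Z_e,\\
Q_{ij}=I_i\times I_j\times[0,1].
\end{gather*}
For (b), let
\begin{gather*}
a(i,e)=K\big((2i,-\tfrac12,-\tfrac12,2we);1\big),\qquad b(j,e)=K\big((0,\theta_j,-\theta_j,2we);w\big),\\
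Q_{ij}=I_i\times[-1,\theta_j]\times[-1,-\theta_j]\times[0,2wu].
\end{gather*}
For (c), let
\begin{align*}
a(i,e)&=K\big((\theta_i,-\theta_i,-\tfrac12,-\tfrac12,2e);1\big),\\
b(j,e)&=K\big((-\tfrac12,-\tfrac12,\theta_j,-\theta_j,2e);1\big),
\end{align*}
and let $Q_{ij}$ be the cube of side length $2u$ with upper corner $(\theta_i,-\theta_i,\theta_j,-\theta_j,2u)$.

In each construction, $a(i',e)$ can meet $Q_{ij}$ only if $i'=i$. In (a) and (b) this is because $I_{i'}$ must meet $I_i$, and in (c) because we need both $\theta_{i'}\leq\theta_i$ and $-\theta_{i'}\leq-\theta_i$. For the same reasons $b(j',e)$ can meet $Q_{ij}$ only if $j'=j$. Objects with different $e$ are separated in the last coordinate. Finally, $a(i,e)$, $b(j,e)$ and $Q_{ij}$ have a common point. In the three constructions one can take $(2i,2j,z)$ with $z\in Z_e$, then $(2i,\theta_j,-\theta_j,2we)$, and then $(\theta_i,-\theta_i,\theta_j,-\theta_j,2e)$.

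To raise the dimension, multiply each object and each query by $[0,s]$, where $s$ is the length of its first side. \qed
\end{proof}

Afshani and Nielsen~\cite{an} proved that storage times query overhead is $n^{2-o(1)}$ for set intersection, and their bound transfers through Lemma~\ref{lem:embed}. Since we have a separate object for each occurrence of an element, a simple instance suffices, and we give a direct proof.

\begin{theorem}\label{thm:lower}
Let $1\leq t\leq n$. In each of the settings (a)--(c), a pointer-machine structure that reports the $k$ pairs intersecting inside the query range in $O(t+k)$ time needs
\[
\frac{n^2}{t\cdot2^{O(\sqrt{\log n})}}
\]
storage for some set of $n$ objects.
\end{theorem}
\begin{proof}
Let $\beta=\lceil\sqrt{2\log_2n}\,\rceil+1$ and $g=2^\beta$, so that $g^\beta>n^2$. We may assume that $t$ is an integer and $t\geq\beta$, since increasing $t$ by a factor $O(\beta)$ does not affect the claim. If $gt>n/2$, the claim follows from the trivial bound $\Omega(n)$. So let $u=gt\leq n/2$.

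Take $m_1=\lfloor n/(2u)\rfloor$ sets $X_i$, all equal to $\{1,\dots,u\}$. Cut $\{1,\dots,u\}$ into $t$ blocks of size~$g$. Take $m_2=\lfloor n/(2t)\rfloor$ sets $Y_j$, each containing one uniformly random element from every block, with all choices independent. Any $\beta$ given elements all lie in a given $Y_j$ with probability at most $g^{-\beta}$. So the probability that some $\beta$ of the sets $Y_j$ have $\beta$ common elements is at most
\[
u^\beta m_2^\beta\,g^{-\beta^2}\leq(n^2/g^\beta)^\beta<1.
\]
Fix sets for which this does not happen. Apply Lemma~\ref{lem:embed}, padding with empty sets $X_i$, and add distant objects to reach exactly $n$ objects.

Each of the $m_1m_2$ queries $Q_{ij}$ has exactly $t$ answers, so it visits $O(t)$ nodes. Let $R(Q_{ij})=\{a(i,e):e\in Y_j\}$. Any $\beta$ objects in such a set determine $i$ and leave fewer than $\beta$ choices for~$j$. Lemma~\ref{lem:frame}, with $\rho=t$, $\ell=\beta$ and $\gamma=O(1)$, shows that the storage is at least
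\[
\frac{m_1m_2\,t}{2^{O(\beta)}}\geq\frac{n^2}{16\,g\,t\,2^{O(\beta)}}=\frac{n^2}{t\cdot2^{O(\sqrt{\log n})}}.
\]
This proves the theorem. \qed
\end{proof}

\subsection{Arbitrary segments in the plane}

De Berg et al.~\cite{bgm} asked whether arbitrary segments admit sublinear query time with subquadratic storage. They singled out the case of horizontal lines and lines of slope~1, queried with a vertical line. For integer input, the decision version of this case is 3SUM-indexing, where function inversion gives a positive answer on the word RAM~\cite{gghpv,kp}. That method extends to range reporting, at a polynomial cost per answer~\cite{acdi}. With constant time per answer on a pointer machine, the answer is negative.

\begin{theorem}\label{thm:segments}
Fix $0<\varepsilon<1$. A pointer-machine structure for $n$ segments in the plane that reports the $k$ pairs intersecting inside an axis-aligned query rectangle in $O(n^{1-\varepsilon}+k)$ time needs $\Omega(n^2)$ storage in the worst case. This holds even if all segments have slope $0$ or~$1$.
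\end{theorem}
\begin{proof}
Let $n$ be large. Put $g=\lceil n^\varepsilon\rceil$, $t=\lfloor n/(2g)\rfloor$, $u=gt$ and $\beta=\lceil3/\varepsilon\rceil+1$. Cut $\{1,\dots,gu\}$ into $u$ blocks of $g$ consecutive integers, and let $B$ contain one independent uniformly random element from each block. Take the lines $y=e$ for $e\in\{1,\dots,u\}$ and the lines $y=x+b$ for $b\in B$. Clip them to long segments and add distant segments to reach~$n$.

For each integer $c$ with $0\leq c\leq(g-1)u$, let $Q_c=[-c-\frac12,-c+\frac12]\times[0,u]$. All crossings have integer coordinates, so the answers to $Q_c$ correspond to the numbers $e\in\{1,\dots,u\}$ with $e+c\in B$. There are between $t-1$ and $t+1$ of them. Let $R(Q_c)$ be the set of the corresponding horizontal segments. The query visits $O(t)$ nodes.

Suppose that some $\beta$ horizontal segments lie in $\beta^3$ of the sets $R(Q_c)$, and let $E$ be the set of their heights. Then $B$ contains $\beta^3$ translates of~$E$. A translate meets fewer than $\beta^2$ others, so $B$ contains $\beta$ pairwise disjoint translates. There are at most $u^\beta(gu)^\beta\leq n^{3\beta}$ ways to choose $E$ and these translates, and each choice lies in $B$ with probability at most $g^{-\beta^2}<n^{-3\beta}$. So we can fix $B$ such that this does not happen. As $\beta$ is a constant, Lemma~\ref{lem:frame} gives storage $\Omega((g-1)u\cdot(t-1))=\Omega(n^2)$. \qed
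\end{proof}

\section{Concluding remarks}

For $d\geq3$, Theorems~\ref{thm:general} and~\ref{thm:lower} determine the exponent of the storage, but they differ by a factor $2^{O(\sqrt{\log n})}$. We were not able to reduce this to a polylogarithmic factor. The powers of $\log n$ in Theorems~\ref{thm:general} and~\ref{thm:fat} are not optimized, and they are larger than those in~\cite{bgm,oa}. We have not revisited the result of~\cite{bgm} on objects with small union complexity.

Our lower bounds use no hardness assumption, so they are unaffected by the recent refutation of the 3SUM hypothesis~\cite{avw}. They do depend on the pointer machine and on constant time per answer. They do not rule out better trade-offs on a RAM, or with $O(\log n)$ time per answer. In those regimes, Lemmas~\ref{lem:reduce} and~\ref{lem:embed} show that a polynomial improvement for boxes in any one dimension $d\geq3$ is equivalent to such an improvement for set intersection, and hence carries over to all dimensions.

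\appendix
\section{Omitted proof}\label{app}

\begin{proof}[of Lemma~\ref{lem:frame}]
Let $S$ be the storage. Fix a query $Q$ and put $r=|R(Q)|$. The visited nodes are spanned by a tree of at most $\gamma r$ nodes whose edges are pointers directed away from the root. For each object of $R(Q)$, select one node of the tree that holds it. A depth-first tour of the tree has fewer than $2\gamma r$ steps.

Order the selected nodes by their first visit, and form $\lfloor r/\beta\rfloor\geq r/(2\beta)$ disjoint \emph{batches} of $\beta$ consecutive nodes. The parts of the tour that run from the first to the last node of a batch do not overlap, so at most $r/(4\beta)$ of them have more than $8\gamma\beta$ steps. Hence at least $\rho/(4\beta)$ batches are \emph{compact}, meaning that they lie in a directed subtree with at most $h=\lfloor8\gamma\beta\rfloor+1$ nodes.

A compact batch is determined by the root of its subtree and by three bits per node, listed in preorder. Two bits say which pointers of the node are used, and the third says whether the node is in the batch. So the whole structure has at most $S\cdot8^h$ compact batches. Each holds $\beta$ distinct objects and therefore arises from at most $\ell$ queries. Thus $M\rho/(4\beta)\leq\ell\cdot S\cdot8^h$, which gives the bound. \qed
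\end{proof}

\end{document}
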